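\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\HM}{\mathbb{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\newtheorem{ecor}[epr]{Corollary}

\title[Umbilical submanifolds in quaternion-K\"ahler manifolds]{Totally umbilical submanifolds in quaternion-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in a quaternion-K\"ahler manifold of dimension $4m\ge 8$ and non-zero scalar curvature every totally umbilical submanifold of dimension at least $2m$ is totally geodesic. The bound is optimal, even for complete manifolds. We also describe the totally geodesic submanifolds in this range. Those which are not quaternionic have codimension at least $m$, and equality characterizes the real Grassmannians.
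\end{abstract}

\maketitle

\section{Introduction}

A submanifold is totally umbilical if its second fundamental form is the product of the metric and the mean curvature vector $H$. Following Nomizu and Yano \cite{NY}, it is called an extrinsic sphere if, in addition, $H$ is parallel and non-zero. Such submanifolds were classified by Chen \cite{Ch} in quaternionic space forms, and studied by Nikolayevsky \cite{Ni} in general symmetric spaces.

If only the holonomy of the ambient space is prescribed, its curvature tensor is no longer explicit. Jentsch, Moroianu and Semmelmann \cite{JMS} proved that a quaternion-K\"ahler manifold of non-zero scalar curvature contains neither extrinsic hyperspheres nor totally geodesic hypersurfaces. Gro\ss e and Nakad \cite{GN} obtained related results for hypersurfaces in manifolds with special spinors. In higher codimension, the results known to us assume that the tangent spaces are adapted to the quaternionic structure. For example, quaternionic submanifolds are totally geodesic \cite{Gr}, and almost complex submanifolds are studied in \cite{AM}.

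In this article we extend the theorem of \cite{JMS} from codimension one to the largest possible range of codimensions.

\begin{ath}\label{main}
Let $\bar M$ be a quaternion-K\"ahler manifold of dimension $4m\ge 8$ and non-zero scalar curvature. Then every totally umbilical submanifold of dimension $n\ge 2m$ is totally geodesic. In particular, extrinsic spheres in $\bar M$ have dimension at most $2m-1$.
\end{ath}

Nothing is assumed about completeness, about the tangent spaces, or about the derivative of $H$. The bound cannot be lowered for any $m$ or for either sign of the scalar curvature.

\begin{ath}\label{sharp}
For every $m\ge 2$ there is a complete quaternion-K\"ahler manifold of dimension $4m$ and negative scalar curvature which contains a compact extrinsic sphere of dimension $2m-1$. There is also an example of positive scalar curvature, which is not required to be complete.
\end{ath}

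Next we consider the totally geodesic submanifolds which remain. We write $\Gr_k(\RM^l)$ for the Grassmannian of oriented $k$-planes in $\RM^l$.

\begin{ath}\label{tg}
Let $\bar M$ be as in Theorem~\ref{main} and let $M$ be a connected totally geodesic submanifold of dimension $n\ge 2m$. Then one of the following holds:
\begin{enumerate}
\item $M$ is quaternionic;
\item $n=2m$ and $M$ is totally complex;
\item $M$ is locally a Riemannian product $M'\times M''$, where $M''$ is totally real (possibly a point) and $M'$ is locally homothetic to
$$\Gr_3(\RM^{b+3})\ \ (b\ge 1),\qquad {\mathrm G}_2/\SO(4)\qquad\text{or}\qquad \SU(3)/\SO(3)$$
if the scalar curvature of $\bar M$ is positive, and to the non-compact dual of one of these spaces if it is negative.
\end{enumerate}
\end{ath}

All three families in (3) occur. We do not determine the metric of $M''$.

\begin{ecor}\label{codim}
A totally umbilical submanifold of $\bar M$ which is not quaternionic has codimension at least $m$. If equality holds and $\bar M$ is connected, then $\bar M$ is locally homothetic to $\Gr_4(\RM^{m+4})$ or to its non-compact dual.
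\end{ecor}

Equality is attained by $\Gr_3(\RM^{m+3})\subset\Gr_4(\RM^{m+4})$. Since $m\ge 2$, the corollary contains both quaternion-K\"ahler statements of \cite{JMS}.

The proof in \cite{JMS} uses special Killing forms on a hypersurface and the holonomy of its metric cone. We work instead with the tangent vectors which are decomposable in the splitting $T\bar M\otimes\CM=E\otimes\Sigma$. For $n>2m$ these span a distribution whose leaves are again totally umbilical. The unknown part of the curvature can be eliminated from the Codazzi equation of the leaves, and this leaves only three non-quaternionic algebraic types. For $n=2m$ the decomposable vectors may lie over finitely many points of the twistor sphere, and we study how these points move. The underlying linear algebra goes back to Kronecker and to Dlab and Ringel \cite{DR}; its twistorial form is due to Marchiafava, Ornea and Pantilie \cite{MOP,Pa}.

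\section{Preliminaries}

Throughout, $(\bar M^{4m},g)$ is a quaternion-K\"ahler manifold with $m\ge2$ and non-zero scalar curvature. We denote by $Q$ its quaternionic bundle, by $J_1,J_2,J_3$ a standard local basis of $Q$, and by $\bar\nabla$ the Levi-Civita connection. The curvature is $R(X,Y)=[\bar\nabla_X,\bar\nabla_Y]-\bar\nabla_{[X,Y]}$, and $R(X,Y,Z,U)=g(R(X,Y)Z,U)$. A real subspace and its complexification are denoted by the same letter, and tensors are extended complex linearly.

A subspace $T$ of a tangent space is \emph{quaternionic} if $QT\subset T$ and \emph{totally real} if $QT\perp T$. It is \emph{totally complex} if $J_1T=T$ and $J_2T\perp T$ for some standard basis.

Let $M^n\subset\bar M$ be totally umbilical, so that $\bar\nabla_XY=\nabla_XY+g(X,Y)H$. With $L=\nabla^\perp H$, the Codazzi equation for $T=T_xM$ reads
\begin{equation}\label{cod}
R(X,Y,Z,\xi)=g(Y,Z)\,g(LX,\xi)-g(X,Z)\,g(LY,\xi),
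\end{equation}
for $X,Y,Z\in T$ and $\xi\perp T$. Any real subspace $T$ which satisfies \eqref{cod} for some linear map $L:T\to T^\perp$ will be called \emph{admissible}.

\subsection{The curvature tensor}
We recall some standard facts (cf.~\cite{Sa}). One has $R=\nu R_0+W$, where $\nu\ne0$ is a constant, $R_0$ is the curvature tensor of $\HM P^m$ with curvature $1$ on quaternionic lines, and $W$ is an algebraic curvature tensor such that every $W(X,Y)$ commutes with $Q$.

Locally $T\bar M\otimes\CM=E\otimes\Sigma$, where $E$ and $\Sigma$ have ranks $2m$ and $2$, and $Q\otimes\CM=\mathfrak{sl}(\Sigma)$. Both bundles have a parallel symplectic form $\la\cdot,\cdot\ra$ and a parallel antilinear map $j$ with $j^2=-1$, such that $\la\cdot,j\,\cdot\ra$ is a positive Hermitian form. The metric is the product of the symplectic forms, and complex conjugation is $j\otimes j$. For $X_i=e_i\otimes h_i$ put $e_{ik}=\la e_i,e_k\ra$ and $h_{ik}=\la h_i,h_k\ra$. Then
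\begin{equation}\label{curv}
\begin{split}
R(X_1,X_2,X_3,X_4)={}&h_{12}h_{34}\big(W(e_1,e_2,e_3,e_4)+c\,(e_{13}e_{24}+e_{14}e_{23})\big)\\
&+c\,e_{12}e_{34}(h_{13}h_{24}+h_{14}h_{23}).
\end{split}
\end{equation}
Here $W$ is viewed as a section of $\Sym^4E^*$, and $c$ is a fixed non-zero multiple of $\nu$. The two lines of \eqref{curv} give the curvatures $R^E$ and $R^\Sigma$. By the second Bianchi identity, $\bar\nabla W$ is a section of $\Sym^5E^*\otimes\Sigma^*$.

For $h\in\Sigma$ define a linear map $Z\mapsto Z_h\in E$ by $(e\otimes k)_h=\la h,k\ra e$. If $h\neq0$, its kernel is $E\otimes h$. Moreover $g(e\otimes h,Z)=\la e,Z_h\ra$. The endomorphisms $J_h:Z\mapsto Z_h\otimes h$ span $Q\otimes\CM$, and $g(J_hY,Z)=\la Y_h,Z_h\ra$. From \eqref{curv} we get
\begin{equation}\label{null}
R(e\otimes h,e'\otimes h,Y,Z)=2c\,\la e,e'\ra\la Y_h,Z_h\ra,\qquad
\la R^\Sigma(Y,Z)h,h\ra=2c\,\la Y_h,Z_h\ra .
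\end{equation}

\begin{elem}\label{trace}
For all real tangent vectors $y,v$,
$$\sum_a R(y,J_ay)J_ay=3\nu|y|^2y,\qquad \sum_a R(J_av,y,y,J_ay)=3\nu|y|^2g(v,y).$$
\end{elem}

\begin{proof}
The tensor $R_0$ contributes the right hand sides, because quaternionic lines in $\HM P^m$ are totally geodesic. Since $W(J_1y,J_2y)=-W(y,J_3y)$, the Bianchi identity for $J_1y,J_2y,J_3y$ gives $\sum_aW(y,J_ay)J_ay=0$. Finally, $W(J_av,y,y,J_ay)=g(W(y,J_ay)J_ay,v)$.
\end{proof}

\subsection{The core of a subspace}
For a real $n$-dimensional subspace $T$ and $0\ne h\in\Sigma$ let
$$K_h=\{e\in E\mid e\otimes h\in T\},\qquad T_h=\{Z_h\mid Z\in T\},\qquad r=\min_h\dim K_h .$$
We have $\dim K_h+\dim T_h=n$, and therefore $r\ge n-2m$.

Apply Kronecker's normal form \cite[Ch.~XII]{Ga} to the pencil of linear maps $e\mapsto(e\otimes h)^\perp$. It gives homogeneous polynomial maps $f_1,\dots,f_r:\Sigma\to E$, of degrees $d_i\ge0$, such that $f_i(h)\in K_h$ and all $\sum(d_i+1)$ coefficients are linearly independent. The span $\cK_h$ of the $f_i(h)$ has dimension $r$ for every $h\ne0$, and equals $K_h$ for generic $h$.

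Let $E'$ be the span of all $\cK_h$, let $V'=E'\otimes\Sigma$, and let $T'\subset T$ be the span of all $\cK_h\otimes h$. We call $T'$ the \emph{core} of $T$ (cf.~\cite{Pa}). It is non-zero if and only if $r\geq1$. Identifying $f_i(h)$ with $h^{d_i}$ gives
$$E'=\bigoplus_i\Sym^{d_i}\Sigma,\qquad T'=\bigoplus_i\Sym^{d_i+1}\Sigma\subset V'.$$
In particular $T'$ is its own core, $\cK_h\subset T_h$, and
\begin{equation}\label{span}
V'=T'+QT'=T'+E'\otimes h\qquad\text{for every }h\neq0 .
\end{equation}
Since $j\cK_h=\cK_{jh}$, the spaces $T'$ and $V'$ are real and $\la\cdot,\cdot\ra$ is non-degenerate on $E'$.

\section{Totally umbilical submanifolds}

In this section we prove Theorems~\ref{main} and~\ref{sharp}.

\subsection{Admissible subspaces}

\begin{elem}\label{iso}
If $T$ is admissible and not quaternionic, then every $\cK_h$ is isotropic and all $d_i\ge1$. If moreover $r\ge2$, then $L$ vanishes on $T'$.
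\end{elem}

\begin{proof}
Suppose $r\geq 2$. Let $e,e'\in\cK_h$ be independent, and put $X=e\otimes h$, $Y=e'\otimes h$. By \eqref{cod} and \eqref{null},
\begin{equation}\label{eiso}
2c\,\la e,e'\ra\la Z_h,\xi_h\ra=\la e',Z_h\ra\, g(LX,\xi)-\la e,Z_h\ra\, g(LY,\xi)
\end{equation}
for $Z\in T$ and $\xi\perp T$. Choose $Z$ with $Z_h=e$. As $\la e,\xi_h\ra=g(X,\xi)=0$, we obtain $\la e,e'\ra LX=0$. Likewise $\la e,e'\ra LY=0$. Thus, if $\la e,e'\ra\ne0$, then \eqref{eiso} says that $J_hT\subset T$.

If one $\cK_h$ were not isotropic, the same would be true for generic $h$, and $T$ would be quaternionic. So $\la e,e'\ra=0$. Now \eqref{eiso} reads $g(Y,Z)LX=g(X,Z)LY$ for all $Z\in T$, whence $LX=LY=0$.

For $r\le 1$ isotropy is trivial. Finally, if some $f_i=e$ were constant, then $\cK_h$ would contain $e$ and $je$, contradicting $\la e,je\ra>0$.
\end{proof}

\begin{epr}\label{types}
Let $T\ne0$ be admissible, not quaternionic, and equal to its core. Then there is a vector space $U$ with a non-degenerate bilinear form $\beta$ such that
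$$E'=\Sym^d\Sigma\otimes U,\quad T=\Sym^{d+1}\Sigma\otimes U,\quad \la h^d\otimes u,k^d\otimes u'\ra=\la h,k\ra^d\beta(u,u'),$$
and the \emph{type} $(d,\dim U)$ is $(1,b)$ with $b\ge1$, or $(2,2)$, or $(3,1)$. The type determines $T\subset V'$ up to isometries preserving the quaternionic structure. If $L=0$, then the restriction of $W$ to $E'$ is determined by $T$ and $c$.
\end{epr}

\begin{proof}
Take a basis with $\la h_+,h_-\ra=1$ and put $h(t)=h_++th_-$. We identify $x\in E'$ with the $r$-tuple of polynomials $\la f_i(h(t)),x\ra$. These are arbitrary polynomials of degrees $\le d_i$. For an $r$-tuple $p$ of polynomials of degrees $\le d_i-1$, define $\xi(p)\in V'$ by
$$\xi(p)_{h(s)}=(t-s)\,p(t).$$
Evaluating at $t=s$ shows that $\xi(p)\perp T$.

Let $t_1,t_2,t_3$ be distinct and $h_k=h(t_k)$, so that $h_{kl}=t_l-t_k$. Let $e_k=\sum_i a^i_kf_i(h_k)\in\cK_{h_k}$ and $X_k=e_k\otimes h_k$. Put $p_k=\sum_ia^i_kp^i(t_k)$ and $\Lambda_k(p)=g(LX_k,\xi(p))$. Then $\la e_k,\xi(p)_{h_l}\ra=h_{lk}p_k$. Comparing \eqref{cod} and \eqref{curv} on $(X_1,X_2,X_3,\xi(p))$ gives
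\begin{equation}\label{Wdet}
\begin{split}
h_{12}\,W\big(e_1,e_2,e_3,(t-t_3)p\big)={}&e_{23}h_{23}\Lambda_1(p)-e_{13}h_{13}\Lambda_2(p)\\
&+c\,\big(h_{12}h_{13}e_{23}p_1+h_{12}h_{23}e_{13}p_2-2h_{13}h_{23}e_{12}p_3\big).
\end{split}
\end{equation}
As all $d_i\ge1$, the tuples $(t-t_3)p$ and $(t-t_2)p$ span $E'$. By the symmetry of $W$, this proves the last assertion.

Let $\cP$ be the space of tuples $q$ of degrees $\le d_i-2$, so $\dim\cP=\sum(d_i-1)$. For $q\in\cP$ put $u_k=\Lambda_k((t-t_k)q)$. With $p=(t-t_2)q$, equation \eqref{Wdet} becomes
\begin{multline*}
W\big(e_1,e_2,e_3,(t-t_2)(t-t_3)q\big)+e_{23}h_{23}\Lambda_1(q)\\
=\frac{e_{23}h_{23}u_1-e_{13}h_{13}u_2-2c\,h_{13}h_{23}^2e_{12}q_3}{h_{12}}-c\,h_{12}h_{13}e_{23}q_1 .
\end{multline*}
The left hand side is symmetric in the indices $2$ and $3$. Exchange them, subtract, and multiply by $h_{12}h_{13}$. Using $h_{13}-h_{12}=h_{23}$, we obtain an identity without $W$:
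\begin{equation}\label{cyc}
\sum_{\rm cyclic}e_{23}h_{23}^2\,u_1=2c\sum_{\rm cyclic}e_{23}h_{12}^2h_{13}^2\,q_1 .
\end{equation}

We claim that $u_k=0$. For $r\ge2$ this follows from Lemma~\ref{iso}. For $r=1$ take $e_k=f_1(h_k)$. Then $u_k=u(t_k)$ for a polynomial $u$, and $e_{12}=h_{12}^l\,a(t_1,t_2)$ for some $l\geq1$ and a polynomial $a$ with $a(s,s)\not\equiv0$. At $(t_1,t_2,t_3)=(s,s+\varepsilon,s+2\varepsilon)$ the right hand side of \eqref{cyc} is $O(\varepsilon^{l+4})$. The left hand side is
$$\big(2+(-2)^{l+2}\big)\,a(s,s)\,u(s)\,\varepsilon^{l+2}+O(\varepsilon^{l+3}).$$
Hence $u=0$. In all cases, therefore,
\begin{equation}\label{cyc2}
\frac{e_{23}}{h_{23}^2}\,q_1+\frac{e_{31}}{h_{31}^2}\,q_2+\frac{e_{12}}{h_{12}^2}\,q_3=0\qquad\text{for all }q\in\cP .
\end{equation}

If $\dim\cP\ge3$, then $q\mapsto(q_1,q_2,q_3)$ is onto for generic $(t_k,e_k)$. By \eqref{cyc2} the symplectic form then vanishes on $E'$, which is impossible. If $\dim\cP=1$, then one $d_i$ is $2$ and the others are $1$. So $\dim E'$ is odd, which is also impossible.

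If $\cP$ has a basis $q,q'$, then \eqref{cyc2} shows that $e_{kl}/\big(h_{kl}^2(q_kq'_l-q_lq'_k)\big)$ takes the same value on the three pairs of a generic triple. It is thus constant, and
$$e_{12}=\mathrm{const}\cdot h_{12}^2\,(q_1q_2'-q_2q_1').$$
A summand with $d_i=1$ would lie in the kernel of this form. So the degrees are $(2,2)$ or $(3)$, and the symplectic form is as stated.

If $\cP=0$, then all $d_i=1$. The form $\la f_i(h),f_l(k)\ra$ is bilinear in $h,k$ and vanishes for $h=k$ by Lemma~\ref{iso}. Hence it is a multiple of $\la h,k\ra$, and we get type $(1,r)$.

Finally, $j$ maps $h^d\otimes U$ to $(jh)^d\otimes U$. The induced antilinear map of $U$ does not depend on $h$, since holomorphic functions on $P(\Sigma)$ are constant. Together with $\beta$, it makes $U$ a complexified Euclidean space for $d$ odd, and a quaternionic Hermitian space for $d=2$. These structures are determined by their dimension.
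\end{proof}

\subsection{Submanifolds with non-zero core}
Let $M^n$ be totally umbilical and $T=TM$. To prove that $H=0$, it suffices to find a zero of $H$ in every non-empty open set. We may therefore shrink $M$ freely, and assume that all bundle maps which occur have constant rank. In particular we assume that $r$ and the $d_i$ are constant, and that $T'$, $V'$ and the spaces of polynomial solutions $f(h)\in K_h$ of each degree $\le 2m$ form smooth bundles. Let $T''$ be the orthogonal complement of $T'$ in $T$.

\begin{elem}\label{fol}
Suppose $r\ge1$. There is a section $G$ of $T''$ such that $H':=G+H$ lies in $V'$ and
$$\bar\nabla_YX-g(Y,X)H'\in T'$$
for all $Y\in T$ and all sections $X$ of $T'$. Consequently $V'$ is parallel along $M$, the distribution $T''$ is totally geodesic in $M$, and $T'$ is integrable. The leaves of $T'$ are totally umbilical in $\bar M$, with mean curvature vector $H'$.
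\end{elem}

\begin{proof}
The $T''$-component $B(Y,X)$ of $\nabla_YX$ is tensorial. Extend $X\in\cK_h\otimes h$ along a curve tangent to $Y$, as a section of $\cK_h\otimes h$ with $h$ parallel. Then $\bar\nabla_YX\in E\otimes h$, so
$$B(Y,X)+g(Y,X)H\in V'+E\otimes h .$$
For generic $h$, equation \eqref{span} gives $T\cap(V'+E\otimes h)=T'+K_h\otimes h=T'$. Hence there is a unique $G(h)\in T''$ with $G(h)+H\in V'+E\otimes h$, and $B(Y,X)=g(Y,X)G(h)$ for all $Y\in T$ and $X\in\cK_h\otimes h$.

Take $X=f_1(h)\otimes h$. For any given $h\ne0$ we can choose $Y$ with $g(Y,X)\ne0$. So $G$ extends holomorphically to all of $P(\Sigma)$, and is constant. Thus $B(Y,X)=g(Y,X)G$ for all $X\in T'$, the vector $G$ is real, and $G+H\in V'$. The consequences follow from this formula and from $V'=T'+QT'$.
\end{proof}

\begin{epr}\label{core}
If $r\ge1$ and $n\ge4$, then $H=0$.
\end{epr}

\begin{proof}
Note that $H$ is the normal component of $H'$, and that $H'\in V'$ is orthogonal to $T'$. If $T'$ is quaternionic, then $V'=T'$ and $H'=0$. Otherwise Proposition~\ref{types} applies to $T'$, which is admissible by Lemma~\ref{fol}. We distinguish two cases.

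\smallskip
\emph{Case 1: $\dim T'>3$.} For a unit $J\in Q$ let $\varphi_J\in\mathfrak{so}(T')$ be $J$ followed by the orthogonal projection to $T'$. Let $\eta_J$ be the $T'$-component of $JH'$. If $J$ is parallel along a curve in a leaf, with tangent vector $X$, then the derivative of $\varphi_J$ in the leaf is
$$Y\longmapsto g(X,Y)\eta_J-g(\eta_J,Y)X .$$
(This is a twisted version of the Killing form equations in \cite[Lemma~3.1]{JMS}.)

By Proposition~\ref{types}, $\varphi_J$ is $1/(d+1)$ times the natural action of $J$ on $\Sym^{d+1}\Sigma\otimes U$. So its conjugacy class is constant, and its derivative is orthogonal to every $\sigma\in\mathfrak{so}(T')$ which commutes with $\varphi_J$. This means that $\sigma\eta_J=0$ for all such $\sigma$. Hence $\eta_J\in\ker\varphi_J$, and $\eta_J=0$ unless this kernel has dimension one. Its dimension is $b\ge2$ for type $(1,b)$, and zero for type $(2,2)$.

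For type $(3,1)$ we identify $T'$ with the trace-free symmetric endomorphisms of $Q$. Then $\ker\varphi_J$ is spanned by $\pi_J-\frac13\mathrm{id}$, where $\pi_J$ is the projection onto $\RM J$. Thus $\eta_{J_1}$ and $\eta_{J_2}$ are diagonal in the basis $J_1,J_2,J_3$. By linearity, $\eta_{J_1}\pm\eta_{J_2}$ is a multiple of $\pi_{J_1\pm J_2}-\frac13\mathrm{id}$, which is not diagonal. So $\eta_{J_1}\pm\eta_{J_2}=0$, and again $\eta=0$.

For every type, $H'$ is therefore orthogonal to $T'+QT'=V'$, and $H'=0$.

\smallskip
\emph{Case 2: $\dim T'=3$.} Now $V'$ is a quaternionic line. Let $v$ be a unit section of $V'$ orthogonal to $T'$. The vectors $X_a=J_av$ span $T'$, and $H'=\lambda v$ for a function $\lambda$. By Lemma~\ref{fol}, $\bar\nabla_Xv=-\lambda X$ for $X\in T'$ and $\bar\nabla_Yv=0$ for $Y\in T''$.

Suppose that $H=\lambda v^\perp$ is nowhere zero. The tangential part of $v$ lies in $T''$ and has length $\gamma<1$. If $\gamma$ vanished identically, a unit section $Y$ of $T''\neq0$ would be orthogonal to the parallel bundle $V'$. This would give $\lambda=g(\bar\nabla_YY,v)=0$. So we may assume that $0<\gamma<1$, and write $v=\gamma Y+v^\perp$ with a unit section $Y$ of $T''$. The $V'$-component of $Y$ is $\gamma v$.

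We compute $R(X_a,Y,Y,J_aY)$ by splitting $R(X_a,Y)Y$ into three components. The normal component is $LX_a=X_a(\lambda)v^\perp$. It is orthogonal to $J_aY$, since $g(v^\perp,J_aY)=-g(X_a,Y)=0$. The $T''$-component vanishes. Indeed, for $Z\in T''$ the operator $R(Y,Z)$ preserves $V'$ and kills $v$, so
$$R(X_a,Y,Y,Z)=R(Y,Z,X_a,Y)=\gamma R(Y,Z,X_a,v)=0 .$$
Finally, the $T'$-component of $J_aY$ is $\gamma X_a$. As $R(X_a,Y)$ also preserves $V'$, we find
$$R(X_a,Y,Y,J_aY)=\gamma R(X_a,Y,Y,X_a)=\gamma^2R(X_a,Y,v,X_a)=\gamma^2R(v,X_a,X_a,Y).$$
Sum over $a$ and apply the two identities of Lemma~\ref{trace}. The result is $3\nu\gamma=3\nu\gamma^3$, a contradiction.
\end{proof}

Since $r\ge n-2m$, this proves Theorem~\ref{main} for $n>2m$.

\subsection{Submanifolds of half dimension}\label{half}
It remains to treat the case $n=2m$, $r=0$. The determinant of the map $T\to E$, $Z\mapsto Z_h$, is then a non-zero form of degree $2m$ in $h$. After shrinking $M$, we can choose a smooth nowhere vanishing section $h$ of $\Sigma$ which is a root, so that $K_h\ne0$. The complex $1$-form $\alpha(Y)=\la h,\bar\nabla_Yh\ra$ measures the variation of the line $\CM h$.

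\begin{elem}\label{root}
After shrinking $M$, one of the following holds:
\begin{itemize}
\item[(a)] $\alpha=0$, the submanifold is totally complex, and $H=0$;
\item[(b)] $\alpha$ and $H$ are nowhere zero, $K_h\otimes h$ is spanned by one section $X=x\otimes h$, and $\ker\alpha=T\cap X^\perp$.
\end{itemize}
\end{elem}

\begin{proof}
Suppose $\alpha=0$. By \eqref{null} the space $T_h$ is isotropic, so $\dim K_h\ge m$. Hence $T=(K_h\otimes h)\oplus(K_{jh}\otimes jh)$. Thus $T$ is invariant under a parallel complex structure $I\in Q$ with eigenlines $\CM h$ and $\CM jh$, while $J_hT$ and $J_{jh}T$ are normal. So $M$ is totally complex. The normal part of $\bar\nabla_Y(IY)=I\bar\nabla_YY$ gives $H=0$.

Now suppose that $\alpha$ is nowhere zero. Put $h(t)=h+th'$ with $\la h,h'\ra=1$, and $A(t)Z=Z_{h(t)}$. Near $t=0$ there is a Smith normal form
$$A(t)=P_1(t)\,\mathrm{diag}(t^{k_1},\dots,t^{k_{2m}})\,P_2(t),$$
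with $P_1,P_2$ holomorphic and invertible. We may assume that the exponents are constant on $M$. Let $k$ be the smallest positive one. The normal form gives two facts.

First, every $X\in K_h\otimes h=\ker A(0)$ is the value at $0$ of a polynomial $X(t)\in T$ of degree $<k$ with $A(t)X(t)=t^kz(t)$ for some polynomial $z$. These polynomials $X(t)$ form a vector bundle of rank $k\dim K_h$. Second, at a fixed point of $M$ there are holomorphic germs $\phi(t)\in E^*$ and $\rho(t)\in T^*$ such that $\phi(t)A(t)=t^k\rho(t)$ and $\rho(0)$ does not vanish on $\ker A(0)$. Note that $\phi(t)z(t)=\rho(t)X(t)$.

Consider a curve with parameter $s$ and initial vector $Y$, and use a parallel frame of $\Sigma$ along it. The root then lies at $t=\tau(s)$, with $\tau(0)=0$ and $\tau'(0)=\alpha(Y)$. We can extend $X(t)$ so that $X_s(t)_{h(t)}=(t-\tau(s))^kz_s(t)$. Differentiating at $s=0$ gives
$$A(t)\nabla_YX(t)+g(Y,X(t))\,H_{h(t)}\equiv-k\,\alpha(Y)\,t^{k-1}z(t)\pmod{t^k}.$$
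Applying $\phi(t)$, we get
$$g(Y,X(t))\;\phi(t)H_{h(t)}\equiv-k\,\alpha(Y)\,\rho(0)(X)\,t^{k-1}\pmod{t^k}.$$
Choosing $X$ and $Y$ with $g(Y,X)\ne0$ shows that $\phi(t)H_{h(t)}\equiv\kappa t^{k-1}$ for some $\kappa\in\CM$. Therefore
$$\kappa\, g(\cdot,X)=-k\,\rho(0)(X)\,\alpha\qquad\text{for all }X\in K_h\otimes h .$$
The right hand side is non-zero for some $X$. So $\kappa\ne0$, and in particular $H\neq0$. Every $g(\cdot,X)$ is then a multiple of $\alpha$, which proves (b).
\end{proof}

We have to exclude (b). If $Y\in T\cap X^\perp$, then $\bar\nabla_Yh\in\CM h$, and so
\begin{equation}\label{par}
\bar\nabla_YX=\nabla_YX\in T\cap(E\otimes h)=\CM X .
\end{equation}
It follows that the complex distribution $T\cap X^\perp$ is involutive. The line $\CM h$ is parallel along it, so \eqref{null} shows that
$$E_+=\{Y_h\mid Y\in T\cap X^\perp\}$$
is isotropic. Since $X\in X^\perp$ and $\dim K_h=1$, the space $E_+$ has dimension $2m-2$. Thus $2m-2\le m$, and Theorem~\ref{main} is proved for $m\ge3$.

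\subsection{Ambient dimension eight}
Assume (b) with $m=2$. The plane $E_+$ is Lagrangian and $\la x,E_+\ra=0$, so $x\in E_+$. Let $E_-=jE_+$. Normalize $h_+=h$ and $h_-=jh$ by $\la h_+,h_-\ra=1$. Rescale $x$ and complete it to a unitary basis $x,y$ of $E_+$. Put $\bar x=jx$ and $\bar y=jy$.

Let $F$ be the orthogonal complement in $T$ of $X=x\otimes h_+$ and $\bar X=\bar x\otimes h_-$. It is a real plane, and $Y\mapsto Y_{h_\pm}$ maps it isomorphically onto $E_\pm$. Hence it consists of the vectors
$$Y_a=a\otimes h_-+\Theta a\otimes h_+,\qquad a\in E_+,$$
for an isomorphism $\Theta:E_+\to E_-$. Define
$$\theta(a,a')=\la a,\Theta a'\ra,\qquad \sigma(a,a')=\theta(a,a')+\theta(a',a)=-g(Y_a,Y_{a'}).$$
Both forms are non-degenerate. The normal space is spanned by $y\otimes h_+$, by $\xi=\bar y\otimes h_-$, and by the vectors
$$\zeta_a=a\otimes h_-+\Theta'a\otimes h_+,\qquad\text{where}\quad\la a',\Theta'a\ra=-\theta(a,a').$$

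Let $(\theta_{ik})$ be the matrix of $\theta$ in the basis $x,y$, and let $\Delta$ be its determinant. We have $\theta_{21}\ne0$. Otherwise $\Theta x=\mu\bar x$ for some $\mu$, and
$$(x+\mu t\bar x)\otimes(h_++th_-)=X+tY_x+\mu t^2\bar X\in T$$
for all $t$, contradicting $r=0$.

\begin{elem}\label{rel}
We have $\theta_{11}(3\theta_{12}+\theta_{21})=0$.
\end{elem}

\begin{proof}
Define $S\in\mathrm{End}(E_+)$ by $\la Sa,z\ra=R(X,\bar X,z\otimes h_+,a\otimes h_-)$ for $z\in E_-$. By \eqref{curv},
$$\la Sa,z\ra=W(x,\bar x,a,z)+c\la a,z\ra-c\la a,\bar x\ra\la x,z\ra .$$
Put $\ell=g(LX,\xi)$ and $b=\Theta^{-1}\bar x=(\theta_{22}x-\theta_{21}y)/\Delta$. We evaluate \eqref{cod} and \eqref{curv} on $(X,\bar X,Y_a,\zeta_{a'})$, on $(X,\bar X,X,\xi)$ and on $(X,Y_a,Y_b,\xi)$. This gives, in turn,
\begin{gather*}
\theta(Sa',a)+\theta(a',Sa)=0,\qquad \la Sx,\bar y\ra=\ell,\\
\la Sa,\bar y\ra+2c\,\theta(x,a)\la b,\bar y\ra=-\ell\,\sigma(a,b).
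\end{gather*}

By the first equation, $S$ is skew-symmetric for $\sigma$. As $\dim E_+=2$, it maps the line $\{a\mid\sigma(x,a)=0\}$ into $\CM x$. Hence $\la Sa,\bar y\ra=\tau\sigma(x,a)$ for some $\tau\in\CM$. The second equation now gives $\ell=2\tau\theta_{11}$, and the third becomes
$$\tau\,\sigma(x+2\theta_{11}b,\,a)=-2c\,\la b,\bar y\ra\,\theta(x,a).$$
Since $\la b,\bar y\ra=-\theta_{21}/\Delta\ne0$, we have $\tau\ne0$.

Insert $a=\theta_{12}x-\theta_{11}y$. For this vector
$$\theta(x,a)=0,\quad\theta(a,x)=\theta_{11}(\theta_{12}-\theta_{21}),\quad\theta(a,b)=\theta_{12},\quad\theta(b,a)=\theta_{21}.$$
We obtain $\theta_{11}(\theta_{12}-\theta_{21})+2\theta_{11}(\theta_{12}+\theta_{21})=0$.
\end{proof}

After shrinking $M$, one of the two factors in Lemma~\ref{rel} vanishes identically. Both conditions are independent of the phases of $h_+$, $x$ and $y$. We will differentiate them along $F$.

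For $Y\in T$ we have $(\nabla_YX)_h+g(Y,X)H_h=(\bar\nabla_YX)_h=\alpha(Y)x$. Since $x\in T_h$, taking $Y=\bar X$ shows that $H_h\in T_h$. So $H$ is orthogonal to the normal vector $y\otimes h_+$ and, being real, also to $\xi$. Thus $H=\zeta_w$ for some $w\in E_+$.

Consider a curve tangent to $F$, with velocity $Y$. By \eqref{par}, the lines spanned by $h_\pm$, $x$ and $\bar x$ are parallel along it, and $\nabla_Y$ preserves $F$. Since $H=\zeta_w$, the space $E_+$ is parallel too. So we may take $h_\pm$, $x$, $y$ parallel along the curve. For parallel $a\in E_+$ we then have
$$\dot\Theta a\otimes h_+=\bar\nabla_YY_a=\nabla_YY_a+g(Y,Y_a)\zeta_w .$$
The $h_-$-component of this equation gives $\nabla_YY_a=-g(Y,Y_a)Y_w$. The $h_+$-component then gives
$$\dot\theta(a',a)=-\sigma(w,a')\,g(Y,Y_a).$$

If $\theta_{11}\equiv0$, this yields $\sigma(w,x)=0$. As $\sigma(x,x)=0$, we get $w\in\CM x$, and hence $|H|^2=2\theta(w,w)=0$. If $3\theta_{12}+\theta_{21}\equiv0$, it yields $3\sigma(w,x)Y_y+\sigma(w,y)Y_x=0$, and hence $w=0$. In both cases $H=0$, contradicting (b). This completes the proof of Theorem~\ref{main}. \qed

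\subsection{Examples}
We now prove Theorem~\ref{sharp}. Local examples can also be obtained from the work of Bor\'owka \cite{Bo}, which realizes real analytic K\"ahler manifolds as half-dimensional fixed point sets in quaternion-K\"ahler manifolds. We use instead the quotient construction of Galicki and Lawson \cite{GL}, in the following form.

Let $A$ be skew-Hermitian for the form $(\cdot,\cdot)$ on $\HM^{m+2}$ which defines $\HM P^{m+1}$ or $\HM H^{m+1}$. Suppose that the group generated by $A$ acts freely and properly on an invariant open set. Then the locus $Z=\{[q]\mid(q,Aq)=0\}$ in this set is a submanifold of codimension three. Its quotient is quaternion-K\"ahler, with scalar curvature of the same sign as the original space. The construction is local, so the group need not be compact; for quotients of $\HM H^{m+1}$ see also \cite{Gal}.

Suppose that the Hermitian form is given by a real matrix and that $A$ has complex entries. Then $[q]\mapsto[iq]$ is an isometry of $Z$ commuting with the action. Its fixed point set $Z_\CM$ consists of the complex points of $Z$. So $Z_\CM$ is totally geodesic in $Z$, and its quotient $N$ is totally geodesic in the quotient of $Z$. Every extrinsic sphere in $N$ is therefore an extrinsic sphere in the quaternion-K\"ahler quotient.

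\smallskip
\emph{Negative scalar curvature.} Take
$$(q,q')=\bar q_0q'_{m+1}+\bar q_{m+1}q'_0+\sum_{k=1}^m\bar q_kq'_k,\qquad A=i(1+\Pi),$$
where $\Pi q=(q_{m+1},0,\dots,0)$. The maps $e^{tA}=e^{it}(1+it\Pi)$ form a closed group of isometries isomorphic to $\RM$. This group acts properly on $\HM H^{m+1}$, and freely because it has no non-trivial compact subgroup. Since $Z$ is closed, the quotient $Z/\RM$ is complete.

The set $Z_\CM$ is given by $(q,q)=-|q_{m+1}|^2$, and is a horosphere in $\CM H^{m+1}$. It is thus a Heisenberg group with a left invariant metric, on which $e^{tA}$ acts by the central translations $q_0\mapsto q_0+itq_{m+1}$. Hence $N$ is the Euclidean space $\RM^{2m}$. Its round hyperspheres are the required submanifolds.

\smallskip
\emph{Positive scalar curvature.} Take the standard form and $A=i\,\mathrm{diag}(1,\dots,1,-1,-2)$, and restrict to the set where this circle acts freely. Write complex points as $[z,u,v]$ with $z\in\CM^m$. The part of $N$ where $uv\ne0$ is the K\"ahler quotient of
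$$\{|z|^2=|u|^2+2|v|^2,\ uv\neq 0\}\subset\CM P^{m+1}.$$
The group $\mathrm U(m)$ acts on it with cohomogeneity one and orbits $S^{2m-1}$. Its metric therefore has the form $ds^2+f^2g_{FS}+(ff')^2\vartheta^2$, where $\vartheta$ is a suitably normalized Hopf connection form and $f'\ne0$.

At the two ends, $u\to0$ and $v\to0$, the Hopf circles collapse while $f$ tends to positive limits. So $f'\to0$ at both ends, and $f''$ vanishes somewhere. The principal curvatures of the orbits are $f'/f$ and $f'/f+f''/f'$. At a zero of $f''$ they are equal and non-zero, so the corresponding orbit is an extrinsic hypersphere of $N$. \qed

\section{Totally geodesic submanifolds}

In this section $M$ is connected and totally geodesic, with $n\ge2m$. Thus $T=TM$ is parallel along $M$, and so are $T'$, $T''$ and $V'$.

\subsection{The classification}
We first describe models for the types in Proposition~\ref{types}. For $b\leq m$, the totally geodesic inclusion $\Gr_3(\RM^{b+3})\subset\Gr_4(\RM^{m+4})$ has tangent space $\mathrm{Im}\,\HM\otimes\RM^b$, which is of type $(1,b)$. There are also the totally geodesic inclusions
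$${\mathrm G}_2/\SO(4)\subset\Gr_4(\RM^7),\qquad \SU(3)/\SO(3)\subset{\mathrm G}_2/\SO(4).$$
The Grassmannian $\Gr_4(\RM^7)$ has two invariant quaternionic structures. The first submanifold is not quaternionic for both, since otherwise its tangent space would be $\RM^4\otimes\RM^2$, which is not invariant under its isotropy group. We choose a structure for which it is not quaternionic.

Both submanifolds are irreducible and have more than half the ambient dimension. So their tangent spaces coincide with their cores. As their dimensions are $8$ and $5$, their types are $(2,2)$ and $(3,1)$. Duality gives models with $\nu<0$.

\begin{proof}[Proof of Theorem~\ref{tg}]
If $r=0$, then $n=2m$ and $M$ is totally complex by Lemma~\ref{root}. Suppose that $r\ge1$ and that $M$ is not quaternionic. By Lemma~\ref{iso} all $d_i\ge1$, so $T'$ is not quaternionic either.

The parallel splitting $T=T'\oplus T''$ makes $M$ locally a product $M'\times M''$ of totally geodesic submanifolds. Proposition~\ref{types} applies to $T'$ with $L=0$. It shows that the curvature tensor on $V'$ is determined by $T'$ and $c$. This tensor is therefore parallel along $M'$, and it agrees with that of the model with the same type and the same $\nu$. So $M'$ is locally symmetric and locally isometric to the model.

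Let $Y\in T''$ and $Z\in T$. Then $R(Y,Z)$ vanishes on $T'$, and in particular on $f_1(h)\otimes h$. So every $h\neq 0$ is an eigenvector of $R^\Sigma(Y,Z)$. By \eqref{null}, $g(J_hY,Z)=0$ for all $h$, that is,
\begin{equation}\label{perp}
QT''\perp T .
\end{equation}
In particular $M''$ is totally real.
\end{proof}

\subsection{The smallest codimension}

\begin{proof}[Proof of Corollary~\ref{codim}]
We may assume that $n\geq 3m$ and that $M$ is connected and not quaternionic. By Theorems~\ref{main} and~\ref{tg}, $M$ is totally geodesic and as in case (3). Put $4m'=\dim V'$ and $k=\dim T''$. By \eqref{perp}, $m\ge m'+k$. For the three types, the pair $(\dim T',m')$ equals $(3b,b)$, $(8,3)$ and $(5,2)$. Hence
$$n\le3m'+k\le3m-2k .$$
So $n=3m$, the space $T=T'$ has type $(1,m)$, and $E'=E$.

By Proposition~\ref{types}, $W$ is parallel along $M$, and at points of $M$ the tensor $R$ is that of $\Gr_4(\RM^{m+4})$ or of its dual, suitably scaled. It remains to show that $\bar M$ is locally symmetric. We use two observations.

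First, let $\Phi\in\Sym^5E^*\otimes\Sigma^*$ have zero contraction with every vector of $T$. Take independent $h_1,h_2$ and $e_i\in\cK_{h_i}$. Then $\Phi(e_1,e_2,\cdot,\cdot,\cdot\,;h)$ vanishes for $h=h_1$ and for $h=h_2$, and hence for all $h$. The products $e_1e_2$ span $\Sym^2E$, so $\Phi=0$.

Second, $R^E(u,v)\cdot W=0$ on $M$ for all $u,v\in T\bar M$. This holds for $u,v\in T$, because $W$ is parallel along $M$. But $R^E(u,v)$ depends only on the $\Sym^2E$-component of $u\wedge v$. For $u=e_1\otimes h_1$ and $v=e_2\otimes h_2$ as above, these components span $\Sym^2E$.

Now suppose that $\bar\nabla^iW=0$ on $M$ for $1\le i\le l$, where $l\ge0$. Then $\bar\nabla^{l+1}W$ vanishes on $M$ whenever the outermost direction is tangent to $M$. It is also symmetric in its $l+1$ directions. Indeed, by the Ricci identity the commutators are $R^E\cdot W$ if $l=1$. If $l\geq2$, they are sums of terms $\bar\nabla^aR*\bar\nabla^bW$ with $a+b=l-1$, which vanish by hypothesis. So $\bar\nabla^{l+1}W$ also vanishes when the innermost direction is tangent to $M$. The first observation, applied to $\Phi=\bar\nabla^l_{v_1,\dots,v_l}(\bar\nabla W)$, gives $\bar\nabla^{l+1}W=0$ on $M$.

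By induction, all covariant derivatives of $R$ vanish on $M$. The Einstein metric $g$ is real analytic \cite{DK} and $\bar M$ is connected. Hence $\bar\nabla R=0$ everywhere.
\end{proof}

\end{document}
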